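# Uniqueness and non-uniqueness for the two-dimensional nonlocal Cahn–Hilliard–Navier–Stokes system with variable viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the uniqueness problem for weak solutions of the two-dimensional nonlocal Cahn–Hilliard–Navier–Stokes system with concentration-dependent viscosity. Weak solutions are unique when the initial concentration is bounded. For the logarithmic potential, with constant or degenerate mobility, this covers all finite-energy data. No smallness and no regularity of the data are needed. Boundedness cannot be dropped: under the hypotheses of Frigeri and Grasselli, we construct two distinct weak solutions, both satisfying the energy identity, whose common initial concentration lies in every $L^p$, $p<\infty$.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. Consider

$$
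\begin{aligned}
&u_t+u\cdot\nabla u-\operatorname{div}(2\nu(\varphi)Du)+\nabla\pi=\mu\nabla\varphi+h,\qquad \operatorname{div}u=0,\\
&\varphi_t+u\cdot\nabla\varphi=\operatorname{div}(m(\varphi)\nabla\mu),\qquad \mu=a\varphi-J*\varphi+F'(\varphi),
\end{aligned}\tag{1.1}
$$

with no-slip and no-flux boundary conditions. As in [FG], $J\in W^{1,1}(\mathbb R^2)$ is even, convolutions are over $\Omega$, $a=J*1$, and $\nu$ is locally Lipschitz with $0<\nu_*\le\nu\le\nu^*$. The convention $a=0$ is also allowed. We assume throughout that

$$b(x,s):=m(s)\big(F''(s)+a(x)\big)\ge c_0>0 .$$

We treat the three standard models.

* **(R) Regular potential:** $m=1$ and $F\in C^2(\mathbb R)$. This includes the setting of [FG].
* **(D) Degenerate mobility:** $m$ is Lipschitz on $[-1,1]$, $F\in C^2(-1,1)$, and $mF''$ extends continuously to $[-1,1]$. The main example is $m=1-s^2$ with the potential below.
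* **(L) Logarithmic potential:** $m$ is Lipschitz and positive on $[-1,1]$, and $F(s)=\frac\theta2[(1+s)\log(1+s)+(1-s)\log(1-s)]-\frac{\theta_c}2s^2$ with $\theta>0$.

After a change of pressure, (1.1) reads

$$
\begin{aligned}
&u_t+u\cdot\nabla u-\operatorname{div}(2\nu(\varphi)Du)+\nabla\pi=K[\varphi]+h,\\
&\varphi_t+u\cdot\nabla\varphi=\operatorname{div}\big(b(x,\varphi)\nabla\varphi+f[\varphi]\big),
\end{aligned}\tag{1.2}
$$

where $K[\varphi]=\varphi\,\nabla J*\varphi-\frac12\varphi^2\nabla a$ and $f[\varphi]=m(\varphi)(\varphi\nabla a-\nabla J*\varphi)$.

Let $H$ and $V$ be the usual spaces of solenoidal $L^2$ and $H^1_0$ fields. A *weak solution* on $(0,T)$ is a pair

$$u\in L^\infty H\cap L^2V,\qquad \varphi\in L^\infty L^2\cap L^2H^1$$

satisfying (1.2) against test functions in $V$ and $H^1(\Omega)$. We require $|\varphi|\le1$ in cases (D) and (L), and $\mu\in L^2H^1$ in cases (R) and (L). Then $u$ and $\varphi$ are continuous in time with values in $L^2$, and the mean $\bar\varphi$ is conserved. Existence was proved in [CFG, FG2, FGR, Fr].

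### Previous results

Uniqueness was left open in [CFG] and [FG]. The best results known to me are the following.

* Frigeri, Gal and Grasselli [FGG] proved uniqueness for **constant** viscosity. For variable viscosity they proved weak–strong uniqueness for (R) and (D). They concluded that uniqueness of weak solutions "seems out of reach" when the viscosity depends on $\varphi$.
* For (L) with $m=1$ and variable viscosity, Gal, Giorgini, Grasselli and Poiatti [GGGP] proved uniqueness among **strong** solutions, with $u_0\in V$ and $F'(\varphi_0)\in H^1$. They also showed that weak solutions regularize for $t>0$.
* For the local model [GMT], and for the Boussinesq system with variable viscosity [HL], weak uniqueness is known when the scalar starts in $H^1$. The nonlocal energy gives no such control.

### New results

**Theorem A (uniqueness).** *Let $u_0\in H$ and $\varphi_0\in L^\infty(\Omega)$. Let $h\in L^2(0,T;V')$ in cases (R) and (D), and $h\in L^2(0,T;L^2)$ in case (L). Then there is at most one weak solution with these data.*

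In cases (D) and (L), all admissible initial concentrations are bounded. In case (R), the problem was posed in [FG] for all $\varphi_0$ with $F(\varphi_0)\in L^1$. In that generality the answer is negative.

**Theorem B (non-uniqueness).** *Let $\Omega$ be the unit disc, $m=1$ and $F(s)=(s^2-1)^2$. Let $J\in C_c^\infty(\mathbb R^2)$ be even, with $J=5/\pi$ on $B_2$. There are $T>0$, $\nu\in C^\infty(\mathbb R)$ and $h\in L^2(0,T;V')$ such that (1.1) has two distinct weak solutions with*

$$u_0=0,\qquad \varphi_0(x)=\log(1/|x|).$$

*Hypotheses (A1)–(A6) of [FG] hold, and both solutions satisfy the energy identity. Moreover, $\|\nu-1\|_\infty$ and $\|h\|_{L^2V'}$ can be taken arbitrarily small.*

We also answer the question on connectedness raised in [FG], under the original hypotheses. For constant viscosity it was answered in [FGG].

**Corollary C.** *Under the hypotheses of [FG], with $h\in V'$ independent of time, weak solutions can branch only at $t=0$, and the global attractor is connected.*

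The viscosity in Theorem B is not globally Lipschitz, and the force is not zero. I do not decide uniqueness for unbounded data under either of these additional restrictions.

**Strategy for Theorem A.** The data space $L^2\times L^\infty$ is invariant under parabolic scaling, so all estimates near $t=0$ must be scale invariant. Section 3 shows that $\varphi(t)$ is nearly constant on balls of radius $\kappa\sqrt t$, uniformly as $t\to0$. Section 4 turns this into $L^4$ estimates. In Section 5, a duality argument bounds the difference of two solutions by a small multiple of itself.

**Notation.** We write $\|\cdot\|$ and $\|\cdot\|_p$ for the spatial $L^2$ and $L^p$ norms, and $\|\cdot\|_{p,I}$ for the norm of $L^p(\Omega\times I)$. We often use Ladyzhenskaya's embedding $L^\infty L^2\cap L^2H^1\subset L^4L^4$.

## 2. Reduction to bounded concentrations

**Lemma 1.** *In case (R), every weak solution satisfies $\|\varphi(t)\|_\infty\le C(t_0,T)\|\varphi\|_{L^\infty L^2}$ for $0<t_0\le t\le T$. If $\varphi_0\in L^\infty$, then $\varphi$ is bounded.*

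*Proof.* For $p\ge2$, define $e_n$ by $e_n''(s)=\min(|s|,n)^{p-2}$ and $e_n(0)=e_n'(0)=0$. We have

$$|f|^2\le C(\varphi^2+|\nabla J|*\varphi^2),\qquad e_n''(s)r^2\le e_n''(s)s^2+e_n''(r)r^2 .$$

Testing with $e_n'(\varphi)$ therefore gives

$$\frac d{dt}\int e_n(\varphi)+\frac{c_0}2\int e_n''(\varphi)|\nabla\varphi|^2\le C\int e_n''(\varphi)\varphi^2\le Cp^2\int e_n(\varphi).$$

Thus $L^p$ bounds propagate. Also $\varphi(t)\in H^1\subset L^p$ for a.e. $t$. Letting $n\to\infty$, we get

$$\tfrac d{dt}\|\varphi\|_p^p+c\|\nabla|\varphi|^{p/2}\|^2\le Cp^2\|\varphi\|_p^p .$$

The standard Moser–Alikakos iteration gives both assertions. ∎

In case (R) we divide $\varphi$ by a constant. In Sections 3–5 we may then assume that $|\varphi|\le1$, that $f[\varphi]$ and $K[\varphi]$ are bounded and Lipschitz in $\varphi$ for the $L^2$ norm, and that

$$b\ge c_0,\qquad \Big|b(x,s)-\frac{\theta_+}{1-s}-\frac{\theta_-}{1+s}\Big|\le C.\tag{2.1}$$

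In cases (R) and (D), $\theta_\pm=0$ and $b$ is uniformly continuous. In case (L), $\theta_\pm>0$, and $\mu\in L^2H^1$ implies $\log(1\mp\varphi)\in L^2H^1$ and $|\bar\varphi|<1$.

## 3. A scale-invariant modulus of continuity

**Proposition 2.** *Fix a weak solution as above. For every $\eta\in(0,1)$ there are $\kappa,r_0>0$ such that the oscillation of $\varphi$ on*

$$(\Omega\cap B_{\kappa r}(x_0))\times(t_0-\kappa^2r^2,t_0)$$

*is at most $2\eta$ whenever $x_0\in\overline\Omega$, $r\le r_0$ and $r^2\le t_0\le T$. In particular, $\varphi$ is continuous on $\overline\Omega\times(0,T]$.*

The main difficulty is case (L), where the equation behaves like logarithmic diffusion near the pure phases. Local continuity results for that equation need extra control of $\log(1\mp\varphi)$; see [Li]. We instead use a global barrier, in the spirit of [CCV], built from the round metric on the sphere.

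Rescale by $(x,t)\mapsto(x_0+rx,\,t_0+r^2t)$, replacing $u,f$ by $ru,rf$. The equation keeps its form on $\Omega_r=(\Omega-x_0)/r$. The norms $\|u\|_{L^\infty L^2}$, $\|u\|_{L^4L^4}$ and $\|f\|_{L^\infty L^2}$ are unchanged, and $|f|\le Cr$.

Put $D_R=\Omega_r\cap B_R$. If $Rr$ is small, $D_R$ is star-shaped with respect to a ball of radius $R/8$, so the Sobolev and Poincaré inequalities hold on it uniformly. Constants in this section do not depend on $x_0,t_0,r$. Logarithmic test functions are justified by truncation.

**Lemma 3 (De Giorgi lemma).** *Let $M$ be a constant, $\lambda>0$ and $\ell\le1$. Suppose $y=M-\varphi>0$ in $D_1\times(-\ell,0)$ and $z=\log_+(\lambda/y)\in L^2H^1$. Suppose that on $\{z>0\}$,*

$$\Lambda^{-1}\le \ell by/\lambda\le\Lambda,\qquad \ell|f|\le\Lambda\lambda .$$

*There is $\sigma(\Lambda)>0$ such that $\ell^{-1}\iint z^2\le\sigma(\Lambda)$ implies $z\le1$ in $D_{1/2}\times(-\ell/2,0)$.*

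*Proof.* Use the time variable $s=t/\ell$. Set

$$\rho_j=\tfrac12(1+2^{-j}),\quad Q_j=D_{\rho_j}\times(-\rho_j,0),\quad k_j=1-2^{-j},\quad Y_j=\iint_{Q_j}(z-k_j)_+^2 .$$

Let $\tilde z=(z-\frac12(k_j+k_{j+1}))_+$ and $A=Q_j\cap\{\tilde z>0\}$, so that $|A|\le4^{j+2}Y_j$. Let $\zeta$ be a standard cutoff between $Q_{j+1}$ and $Q_j$.

Test the equation for $y$ with $-\tilde z\zeta^2/\lambda$. The primitive in $y$ of $-\tilde z/\lambda$ that vanishes for large $y$ is comparable to $\min(\tilde z,1)^2$. Since $\nabla y=-y\nabla z$ on $A$, we obtain

$$E_j:=\sup_s\int\min(\tilde z,1)^2\zeta^2+\int\|\tilde z\zeta\|_{H^1}^2ds\le C^{j+1}\big(Y_j+|A|+|A|^{3/4}\big).$$

The last term bounds the drift contribution $\ell\iint_A|u||\nabla\zeta|\,dx\,ds$.

Each time slice of $Q_{j+1}\cap\{z>k_{j+1}\}$ has measure at most $4^{j+2}E_j$. By Hölder's inequality and $H^1\subset L^4$, as long as $Y_j\le1$,

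$$Y_{j+1}\le C2^jE_j^{3/2}\le C_1^{j+1}Y_j^{9/8}.$$

Hence $Y_j\to0$ if $Y_0$ is small. ∎

**Lemma 4.** *Given $\eta\in(0,1)$ and any sufficiently small $\tau>0$, there are $\delta,\kappa>0$ such that the following holds for small $r$. Suppose $-1+2\eta\le M\le1$, $\varphi\le M$ in $D_2\times(-1,0)$, and $\varphi(\cdot,-\tau)\le M-\eta$ on at least half of $D_1$. Then $\varphi\le M-\delta$ in $D_\kappa\times(-\kappa^2,0)$.*

*Proof.* Steps 1–4 concern case (L). They show that $\varphi\le1-\delta_1$ in a fixed smaller cylinder.

**Step 1: a global inequality.** Let $v=1-\varphi$, so that $v_t+u\cdot\nabla v=\operatorname{div}(b\nabla v-f)$. Put

$$\Gamma(x)=(1+|x|^2)^{-2},\qquad\text{so that}\quad \Delta\log\Gamma=-8\Gamma .$$

The exterior ball condition gives $x\cdot n\ge-Cr|x|^2$ on $\partial\Omega_r$. Hence $\partial_n\log\Gamma\le Cr$ there.

For $0<\lambda\le1$ let $Z=\log_+(\lambda\Gamma/v)$. Let $g(Z)$ be either $1-e^{-Z}$ or $Z$, and define

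$$\mathcal E=\lambda\Gamma\,\mathcal H\Big(\frac v{\lambda\Gamma}\Big),\qquad \mathcal H(y)=\int_{\min(y,1)}^1g\big(\log\tfrac1s\big)\,ds .$$

Then $\partial_v\mathcal E=-g(Z)$, $0\le\mathcal E\le\lambda\Gamma$ and $|\partial_\Gamma\mathcal E|\le2\lambda$. Testing on all of $\Omega_r$ gives

$$\frac d{dt}\int\mathcal E=\int\partial_\Gamma\mathcal E\;u\cdot\nabla\Gamma+\int(b\nabla v-f)\cdot\nabla g(Z).$$

The first integral is at most $2\|u\|\|\nabla\Gamma\|\le C$. On $\{Z>0\}$ we have $v<\Gamma\le1$. There (2.1) gives $c\le bv\le C$ and

$$b\nabla v=-bv\nabla Z+\theta_+\nabla\log\Gamma+O(|\nabla\Gamma|).$$

Integrate the middle term by parts, and use $0\le g'\le1$ and $\|f\|\le C$. This yields

$$\frac d{dt}\int\mathcal E+c\int g'(Z)|\nabla Z|^2\le C+C\int g(Z)\Gamma+Cr\int_{\partial\Omega_r}g(Z).\tag{3.1}$$

Let $\omega$ be the probability measure on $\Omega_r$ proportional to $\Gamma\,dx$. Set

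$$q_\lambda=\Big(1-\frac v{\lambda\Gamma}\Big)_+,\qquad Y_\lambda(t)=\int q_\lambda^2\,d\omega .$$

For $g=1-e^{-Z}$ we have $g=q_\lambda$ and $\mathcal E=\frac12\lambda\Gamma q_\lambda^2$. Since $r|\partial\Omega_r|=|\partial\Omega|$, (3.1) gives

$$\lambda Y_\lambda'+c\|\nabla q_\lambda\|^2\le C,\tag{3.2}$$

with constants independent of $\lambda$.

**Step 2: persistence.** At time $-\tau$, $q_\eta$ vanishes on half of $D_1$. So $Y_\eta(-\tau)\le1-4\alpha$ for a fixed $\alpha>0$. For small $\tau$, (3.2) gives $Y_\eta\le1-3\alpha$ on $[-\tau,0]$.

Let $\lambda\le\lambda_1:=\min(\alpha\eta/2,\ \tau/4,\ \bar v/2)$, where $\bar v=1-\bar\varphi$. Then $q_\lambda>0$ implies $q_\eta>1-\alpha/2$. Therefore

$$\omega(q_\lambda>0)\le1-2\alpha\quad\text{on }[-\tau,0].\tag{3.3}$$

**Step 3: shrinking the set at every time.** We claim that for each $\sigma'>0$ there is $\lambda\le\lambda_1$ such that

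$$\omega(q_\lambda>0)\le2\sigma'\quad\text{on }[-\tau/2,0].\tag{3.4}$$

The argument adapts an idea of Chen and DiBenedetto; see [DiB, Ch. IV].

Choose $R$ with $\omega(\Omega_r\setminus D_R)\le\min(\alpha,\sigma'/2)$. Write $q=q_\lambda$. Consider a time at which $Y_\lambda\ge\sigma'$ and $\lambda Y_\lambda'\ge-1$. Then $\|\nabla q\|\le C$ by (3.2), and $q$ vanishes on a fixed portion of $D_R$ by (3.3). The $L^1$ Poincaré inequality for $3q^2-2q^3\ge q^2$ gives

$$\sigma'\le C_R\int_{D_R}q(1-q)|\nabla q|\le C_R'\Big(\int q(1-q)\,d\omega\Big)^{1/2}.$$

Hence $Y_\lambda\le\omega(q>0)-\gamma$ at this time, where $\gamma=\gamma(\sigma')>0$.

Now suppose $\omega(q_\lambda>0)\le A$ on $[t_1,0]$. We have shown that $Y_\lambda'<-1/\lambda$ at a.e. time when $Y_\lambda>\max(\sigma',A-\gamma)$. Since $Y_\lambda\le1$, it follows that $Y_\lambda\le\max(\sigma',A-\gamma)$ on $[t_1+\lambda,0]$. On that interval, for a small $\epsilon=\epsilon(\sigma')\le\frac12$,

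$$\omega(q_{\epsilon\lambda}>0)\le(1-\epsilon)^{-2}Y_\lambda\le\max(2\sigma',A-\gamma/2).$$

Start from $\lambda_1$ and iterate $\lceil2/\gamma\rceil$ times. The total loss of time is at most $2\lambda_1\le\tau/2$. This proves (3.4).

**Step 4: separation.** Take $\sigma'\le\frac14$ and $\lambda$ as in (3.4). For a.e. $t\in(-\lambda,0)$ we claim

$$\|Z\|_{L^4(\omega)}+r\int_{\partial\Omega_r}Z\le C\|\nabla Z\|.\tag{3.5}$$

For the first term, extend $Z$ to $\mathbb R^2$, constant near infinity, with comparable Dirichlet integral. The extension constant is invariant under dilations. Under stereographic projection, the Dirichlet integral is preserved and $4\Gamma\,dx$ becomes the area element of the sphere. Since $\omega(Z=0)\ge\frac12$, the Sobolev–Poincaré inequality on the sphere applies.

The second term is $\int_{\partial\Omega}Z$ in the original variables. There $Z=0$ on $\{v\ge\bar v/2\}$, a set of measure at least $\bar v|\Omega|/4$. The trace and Poincaré inequalities on $\Omega$ complete the proof of (3.5).

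Now (3.1) with $g=Z$ gives $\int_{-\lambda}^0\|\nabla Z\|^2dt\le C\lambda$. By Hölder's inequality, (3.4) and (3.5),

$$\lambda^{-1}\int_{-\lambda}^0\int_{D_1}Z^2\le C\sqrt{\sigma'} ,$$

with $C$ independent of $\lambda$ and $\sigma'$.

On $D_1$ we have $\log_+(\lambda/4v)\le Z$. Apply Lemma 3 with $y=v$, level $\lambda/4$ and $\ell=\lambda$. The constant $\Lambda$ does not depend on $\lambda$. So for small $\sigma'$ we obtain $v\ge\delta_1:=\lambda/(4e)$ in $D_{1/2}\times(-\lambda/2,0)$. This proves the lemma in case (L) when $M\ge1-\delta_1/2$.

**Step 5: the remaining cases.** Now $b$ is bounded for $M-\eta\le s\le M$, uniformly in $M$. We use Moser's logarithmic estimate. Let $r\le\varepsilon\ll\eta$ and $y=M-\varphi+\varepsilon$. Put $\Psi=\psi(y)$, where

$$\psi(y)=\log(\eta/y)-1+y/\eta\quad(y\le\eta),\qquad\psi(y)=0\quad(y\ge\eta).$$

Then $(\psi')^2\le\psi''\le\varepsilon^{-2}$ for $y\ge\varepsilon$, and $0\le\Psi\le L:=\psi(\varepsilon)$.

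Fix $\zeta\in C_c^\infty(B_2)$ that is radially nonincreasing and equal to $1$ on $B_1$. Test with $\psi'(y)\zeta^2$, and bound the drift term by $\|u\|\|\zeta\nabla\Psi\|$. We get

$$\frac d{dt}\int\Psi\zeta^2+c\int|\nabla\Psi|^2\zeta^2\le C,$$

with constants independent of $\varepsilon$.

At time $-\tau$ we have $\int\Psi\zeta^2\le(1-4\alpha')L\int\zeta^2$ for a fixed $\alpha'>0$. For large $L$ it follows that, on $(-\tau,0)$,

$$\int\Psi\zeta^2\le(1-3\alpha')L\int\zeta^2,\qquad\iint|\nabla\Psi|^2\zeta^2\le CL .$$

So at each time, $\{\Psi\le(1-\alpha')L\}$ fills a fixed portion of some $D_R\supset D_1$ on which $\zeta\ge c$. Poincaré's inequality gives

$$\int_{-\tau}^0\int_{D_1}\big(\Psi-(1-\alpha')L\big)_+^2\le CL .$$

The set $\{y<e^2\varepsilon\}\subset\{\Psi\ge L-2\}$ therefore has measure at most $C/L$ in $D_1\times(-\tau,0)$.

Apply Lemma 3 with $\lambda=e^2\varepsilon$ and $\ell=\tau$. Here $z\le2$, and $\Lambda$ does not depend on $\varepsilon$. For small $\varepsilon$ we get $M-\varphi\ge(e-1)\varepsilon$ in $D_{1/2}\times(-\tau/2,0)$. ∎

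*Proof of Proposition 2.* Let $M$ and $M'$ be the essential supremum and infimum of $\varphi$ on $D_2\times(-1,0)$. If $M-M'\ge2\eta$, then at time $-\tau$ one of the sets $\{\varphi\le M-\eta\}$ and $\{\varphi\ge M'+\eta\}$ fills half of $D_1$. Lemma 4, applied to $\varphi$ or to $-\varphi$, reduces the oscillation by $\delta$ on a smaller cylinder. Rescale and repeat, at most $\lceil2/\delta\rceil$ times. ∎

## 4. Linear estimates

Let $A$ be the Stokes operator, $\mathbb P$ the Leray projector and $\Delta_N$ the Neumann Laplacian. We use the following classical facts, valid for $1<p,q<\infty$.

* **(F1)** [Gi, GS] The solution of $w_t-\Delta w+\nabla\pi=\operatorname{div}S$, $\operatorname{div}w=0$, with zero initial and boundary values, satisfies $\|\nabla w\|_{L^qL^p}\le C\|S\|_{L^qL^p}$. The operator $\Delta_N$ also has maximal $L^p$ regularity.
* **(F2)** [Gi] The semigroup $e^{-tA}$ is analytic on $L^p_\sigma$. We have $D(A^{s/2})\subset H^{s,p}$ for $0\le s\le2$, and $D(A^{1/2})=W^{1,p}_0\cap L^p_\sigma$. The map $\mathbb P:H^{s,p}\to D(A^{s/2})$ is bounded for $0\le s<1/p$.
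* **(F3)** [Ga, §III.3] For $v\in H_0^1$ there is $e\in H_0^1$ with $\operatorname{div}e=\operatorname{div}v$, $\|\nabla e\|\le C\|\operatorname{div}v\|$ and $\|e\|\le C\|v\|$.

Let $I$ be a time interval with $|I|\le1$, and let $c\in[c_*,c^*]\subset(0,\infty)$. With zero initial data, define

$$T_cS=\nabla w,\quad\text{where } w_t-c\Delta w+\nabla\pi=\operatorname{div}S,$$

$$T_c'S=\psi,\quad\text{where }\psi_t=\Delta_N(c\psi+S).$$

By (F1), both operators are bounded on $L^p(\Omega\times I)$, uniformly in $c$ and $I$.

**Lemma 5.** *Let $0\le\chi(x)\le1$, $|\nabla\chi|\le C/\rho$ and $|I|\le\rho^2$. Then $[\chi,T_c]$ and $[\chi,T_c']$ have norm at most $C(|I|/\rho^2)^{1/24}$ on $L^4(\Omega\times I)$.*

*Proof.* By interpolation with the $L^8$ bound, it suffices to prove the bound $C(|I|/\rho^2)^{1/8}$ on $L^2$. Take the Laplace transform on the line $\operatorname{Re}z=1/|I|$. By Plancherel's theorem, it suffices to bound the stationary commutators by $C(|z|\rho^2)^{-1/8}$. Pairings below are complex bilinear.

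Let $\|S\|=\|S'\|=1$. Let $w\in V$ solve $z(w,v)+c(\nabla w,\nabla v)=-(S,\nabla v)$ for all $v\in V$, and define $w'$ from $S'$ in the same way. By the spectral theorem,

$$\|\nabla w\|+|z|^{1/2}\|w\|+|z|^{5/8}\|A^{-1/8}w\|\le C,$$

and likewise for $w'$.

Let $e,e'$ be given by (F3) for $\chi w,\chi w'$. Then $\|\nabla e\|\le C\rho^{-1}|z|^{-1/2}$. By interpolation and (F2), $\|A^{1/8}\mathbb Pe\|\le C\rho^{-1/4}|z|^{-1/2}$. The same bounds hold for $e'$.

Test the equation for $w'$ with $\chi w-e$, test the equation for $w$ with $\chi w'-e'$, and subtract. The terms $z(\chi w,w')$ and $c(\chi\nabla w,\nabla w')$ cancel. What remains is

$$|(\chi\nabla w,S')-(\chi S,\nabla w')|\le C\rho^{-1}|z|^{-1/2}+|z|\big(|(w',e)|+|(w,e')|\big)\le C(|z|\rho^2)^{-1/8}.$$

By symmetry of the resolvent, the left side is the commutator applied to $S$ and paired with $S'$.

The symbol of $T_c'$ is $c^{-1}\big(z(z-c\Delta_N)^{-1}-1\big)$. The same subtraction, with no correctors, gives $\|[\chi,(z-c\Delta_N)^{-1}]\|\le C\rho^{-1}|z|^{-3/2}$. This suffices. ∎

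Call a coefficient $\gamma(x,t)\in[c_*,c^*]$ **flat on $I$** if there is $\rho$ with $|I|\le\varepsilon_0\rho^2$ such that $\gamma$ oscillates by at most $\varepsilon_0$ on every set $(\Omega\cap B_\rho(x))\times I$, $x\in\overline\Omega$.

**Lemma 6.** *There are $\varepsilon_0,C>0$, depending only on $\Omega,c_*,c^*$, with the following property. Let $\gamma$ be flat on $I$, and let $\mathcal B$ be a tensor field with $\|\mathcal B\|_{4,I}\le\varepsilon_0$. Let $w\in C(\bar I;H)\cap L^2(I;V)$ solve*

$$w_t-\operatorname{div}(2\gamma Dw)+\mathcal B\nabla w+\nabla\pi=\operatorname{div}S+g .$$

(a) *If $w$ vanishes initially, then $\|\nabla w\|_{4,I}\le C(\|S\|_{4,I}+\|g\|_{2,I})$.*

(b) *If $S=0$ and $I'$ is the second half of $I$, then for any initial value,*

$$|I|^{1/2}\|\nabla w\|_{4,I'}\le C\big(\|\nabla w\|_{2,I}+|I|^{1/2}\|g\|_{2,I}\big).$$

(c) *Suppose $\psi\in L^4(\Omega\times I)$ vanishes initially and $\langle\psi_t,v\rangle=(\gamma\psi,\Delta v)+(G,\nabla v)$ for all $v\in D(\Delta_N)$. Then $\|\psi\|_{4,I}\le C\|G\|_{2,I}$.*

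*Proof.* (a) First let $\mathcal B=0$ and $g=0$, and suppose $\nabla w\in L^4$. Fix a grid of values $c\in[c_*,c^*]$ with small spacing $\eta_0\ge\varepsilon_0$. Take a partition of unity at scale $\rho$, and group its members according to the nearby value of $\gamma$. This gives functions $\chi_c$ with

$$\textstyle\sum_c\chi_c=1,\qquad|\nabla\chi_c|\le C/\rho,\qquad|\gamma-c|\le2\eta_0\ \text{ on }\operatorname{supp}\chi_c\times I .$$

For every $c$ we have $\nabla w=T_c(S+2(\gamma-c)Dw)$. Multiply by $\chi_c$ and use Lemma 5:

$$\|\chi_c\nabla w\|_{4,I}\le C\|S\|_{4,I}+C\eta_0\|\chi_c\nabla w\|_{4,I}+C\varepsilon_0^{1/24}\|\nabla w\|_{4,I}.$$

Choose $\eta_0$ to absorb the second term. This fixes the number of grid values. Then sum over $c$, and choose $\varepsilon_0$ to absorb the last term.

This a priori estimate is uniform along the flat coefficients $(1-s)c_*+s\gamma$, $0\le s\le1$. The method of continuity therefore gives a solution with $\nabla w\in L^4$.

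To include $g$, subtract the constant-viscosity Stokes solution with force $g$. It is bounded in $L^\infty H^1\cap L^2H^2$ by $C\|g\|_{2,I}$, so its gradient obeys the same bound in $L^4L^4$. To include $\mathcal B$, use a Neumann series and $\|\mathcal B\nabla w\|_{2,I}\le\varepsilon_0\|\nabla w\|_{4,I}$. The resulting solution is the given one, by the energy estimate.

(b) Let $\ell=|I|$ and $E=\|\nabla w\|_{2,I}+\ell^{1/2}\|g\|_{2,I}$. Let $\Pi$ be the spectral projector of $A$ onto eigenvalues at most $1/\ell$. On its range,

$$\|\nabla v\|\le\ell^{-1/2}\|v\|,\qquad\|v\|_4\le C\ell^{-1/4}\|v\|.$$

The equation then gives $\int_I\|\Pi w_t\|\,dt\le CE$. Also $\|(1-\Pi)w\|_{2,I}\le\ell^{1/2}E$.

Choose $s\in I$ with $\|\nabla w(s)\|\le\ell^{-1/2}E$, and put $\bar w=\Pi w(s)$. Then

$$\|w-\bar w\|_{2,I}\le C\ell^{1/2}E,\qquad\|\nabla\bar w\|_{4,I}\le C\ell^{-1/2}E .$$

Let $\zeta(t)$ vanish initially and equal $1$ on $I'$, with $|\zeta'|\le C/\ell$. Apply (a) to $\zeta(w-\bar w)$, whose right-hand side is

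$$\operatorname{div}(2\zeta\gamma D\bar w)+\zeta g+\zeta'(w-\bar w)-\zeta\mathcal B\nabla\bar w .$$

(c) We have $\psi=T_c'((\gamma-c)\psi)+\psi_c$, where $\psi_c$ solves the same problem with $\gamma=c$. The energy estimate gives $\|\psi_c\|_{4,I}\le C\|G\|_{2,I}$. Now repeat the a priori estimate in (a). ∎

## 5. Proofs of Theorem A and Corollary C

Let $(u_i,\varphi_i)$, $i=1,2$, be weak solutions with the same data. Put $U=u_1-u_2$ and $\psi=\varphi_1-\varphi_2$. It suffices to show that they agree on some interval $(0,T_0)$, since we can then restart at the last time of agreement. Define

$$X=\sup_{0<s\le T_0}s^{-1/2}\|U\|_{2,(0,s)}<\infty .$$

Constants below are independent of $T_0$, once $T_0$ is small.

**The concentration difference.** Let $\beta(x,s)=\int_0^sb(x,\cdot)$. Write $\beta(x,\varphi_1)-\beta(x,\varphi_2)=\bar b\psi$, so that $\bar b\ge c_0$. Since $\nabla_x\beta$ is Lipschitz in $s$, for $v\in D(\Delta_N)$ we have

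$$\langle\psi_t,v\rangle=(\bar b\psi,\Delta v)+(u_1\psi+U\varphi_2+G_0,\nabla v),\qquad\|G_0\|\le C\|\psi\| .\tag{5.1}$$

As in [FG, FGG], take $v=\xi:=(-\Delta_N)^{-1}\psi$. This gives

$$\tfrac12\tfrac d{dt}\|\nabla\xi\|^2+c_0\|\psi\|^2\le C\|u_1\|_4\|\psi\|^{3/2}\|\nabla\xi\|^{1/2}+(\|U\|+C\|\psi\|)\|\nabla\xi\| .$$

By Young's and Gronwall's inequalities,

$$\|\nabla\xi(t)\|+\|\psi\|_{2,(0,t)}\le C\int_0^t\|U\|\le CtX.\tag{5.2}$$

**Geometric time intervals.** Apply Proposition 2 with $r=\sqrt t$. It gives $\varepsilon_1\in(0,1)$ such that $\nu(\varphi_1)$ and $\nu(\varphi_2)$ are flat on $(t,(1+\varepsilon_1)t)$ for all small $t$. In cases (R) and (D), the same holds for $\bar b=\int_0^1b(x,\varphi_2+\sigma\psi)\,d\sigma$.

Fix $s\le T_0$. Let $t_j=s(1+\varepsilon_1/4)^{-j}$ and $I_j=(t_{j+1},t_j)$. Doubling each $I_j$ to the left, or to the right, gives intervals with bounded overlap on which these coefficients are flat. For small $T_0$, the norms $\|u_i\|_{4,(0,2T_0)}$ are as small as we wish.

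In cases (R) and (D), apply Lemma 6(c) to $\zeta(t)\psi$ on the left double of $I_j$, with $\zeta$ as in the proof of Lemma 6(b). Here

$$G=\zeta(u_1\psi+U\varphi_2+G_0)+\zeta'\nabla\xi .$$

The term $\zeta u_1\psi$ is absorbed, and (5.2) yields

$$\|\psi\|_{4,I_j}\le Ct_j^{1/2}X.\tag{5.3}$$

In case (L), apply Lemma 6(b) to $u_2$ instead, with $\mathcal B\nabla u_2=u_2\cdot\nabla u_2$. Summing over $j$,

$$\sum_jt_j\|\nabla u_2\|_{4,I_j}^2\le C\big(\|\nabla u_2\|_{2,(0,s)}^2+s\big).\tag{5.4}$$

**Duality.** Define $\mathcal B$ by $(U,\mathcal B\nabla w)=(U\otimes u_1+u_2\otimes U,\nabla w)$, so that $|\mathcal B|\le C(|u_1|+|u_2|)$. Take $g$ supported in $(0,s)$ with $\|g\|_{2,(0,s)}=s^{-1/2}$. Solve the backward Stokes problem

$$-w_t-\operatorname{div}(2\nu(\varphi_1)Dw)-\mathcal B\nabla w+\nabla\pi=g,\qquad w=0\ \text{ for }t\ge s.$$

The energy estimate gives $\sup_t\|w\|+\|\nabla w\|_{2,(0,s)}\le C$. Lemma 6(b), with time reversed, then gives

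$$\sum_jt_j\|\nabla w\|_{4,I_j}^2\le C.\tag{5.5}$$

Pair the equations for $U$ and $w$. This is legitimate because both lie in $L^2V\cap L^4L^4$. We obtain

$$\int_0^s(U,g)=-2\int_0^s\big((\nu(\varphi_1)-\nu(\varphi_2))Du_2,Dw\big)+\int_0^s(K[\varphi_1]-K[\varphi_2],w).$$

By (5.2), the last term is at most $Cs^{3/2}X$. The contribution of $I_j$ to the viscous term is at most

$$C\|\psi\|_{4,I_j}\|\nabla u_2\|_{2,I_j}\|\nabla w\|_{4,I_j}\quad\text{in cases (R), (D)},$$

$$C\|\psi\|_{2,I_j}\|\nabla u_2\|_{4,I_j}\|\nabla w\|_{4,I_j}\quad\text{in case (L)}.$$

Sum over $j$, using (5.2)–(5.5) and the Cauchy–Schwarz inequality. Then take the supremum over $g$ and $s$. In all cases,

$$X\le C\big(\|\nabla u_2\|_{2,(0,T_0)}+T_0^{1/2}\big)X.$$

For small $T_0$ this forces $X=0$, and then $\psi=0$ by (5.2). Theorem A is proved. ∎

*Remark.* The proof applies verbatim with $f=0$, $K[\varphi]=\varphi e_2$ and $b=b(s)$ continuous and positive. It therefore gives uniqueness for the Boussinesq system with temperature-dependent coefficients in an insulated domain, for data in $L^2\times L^\infty$.

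*Proof of Corollary C.* The first assertion follows from Lemma 1 and Theorem A.

By [FG], the attractor $\mathcal A$ is compact and invariant, and it attracts bounded sets. By invariance and Lemma 1, $\mathcal A$ lies in the set $\mathcal C$ of points of the phase space with $\|u\|+\|\varphi\|_\infty\le R$, for some $R$. This set is bounded and convex, and the metric of [FG] induces the $L^2$ topology on it. So $\mathcal C$ is connected.

On $\mathcal C$ the solution map $S(t)$ is single-valued by Theorem A. It is continuous by the upper semicontinuity property (H4) proved in [FG]. Thus $S(t)\mathcal C$ is connected, contains $\mathcal A$, and lies in any given neighbourhood of $\mathcal A$ for large $t$. Hence $\mathcal A$ is connected. ∎

## 6. Proof of Theorem B

Notation in this section is independent of Sections 3–5. Here $a=5$ and $F''+a=12s^2+1$, so the hypotheses of [FG] on $F$ and $J$ hold. Since $J*\varphi$ is constant in space, the system becomes

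$$
\begin{aligned}
&\varphi_t+u\cdot\nabla\varphi=\Delta\beta(\varphi),\qquad\beta(s)=4s^3+s,\\
&u_t+u\cdot\nabla u-\operatorname{div}(2\nu(\varphi)Du)+\nabla\pi=h .
\end{aligned}\tag{6.1}
$$

The construction is a chain of amplifiers accumulating at $t=0$. Suppose two solutions have concentrations differing by about $d$ on a small disc. We let $\nu$ oscillate with period $2d$, so the two solutions see different viscosities there. A short oscillating shear then separates their velocities. This in turn creates a concentration difference of about $d^{2/3}$ on a neighbouring disc. Since $\varphi_0$ is unbounded, the finer oscillations of $\nu$ can be placed at higher and higher concentrations, and $\nu$ remains smooth.

Using the force to prescribe one of the solutions is as in [ABC]. Producing a mean stress from oscillations is an idea from convex integration [DS].

### 6.1. Background solution and two estimates

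Let $\Phi$ solve $\Phi_t=\Delta\beta(\Phi)$ with Neumann conditions and $\Phi(0)=\varphi_0$. We obtain it by approximation with smooth, radially nonincreasing data. It is radial, continuous in $L^2$, and smooth for $t>0$ by Lemma 1 and parabolic regularity. The strong maximum principle gives $\partial_r\Phi<0$ for $0<r<1$.

For small $T\le1$, choose a smooth function $r(t)>0$ on $(0,T]$ with

$$\|\Phi(t)-\varphi_0\|\le r(t)\le\tfrac14,\qquad r(0+)=0 .$$

Averaging over $r(t)<|x|<2r(t)$ shows that

$$\Phi(r(t),t)\ge\log\frac1{2r(t)}-1\to\infty\quad\text{as }t\to0 .$$

Put $g(t)=-\partial_r\Phi(r(t),t)>0$.

**Comparison estimate.** Let $\varphi$ be a bounded solution of the first equation of (6.1) for $t\ge t'>0$. Let $\psi$ be smooth, with $\partial_n\psi=0$ and $\|\psi(t)\|_{C^2}\le1$. Then, with $C=C(t')$ and as long as the right side is at most $1$,

$$
\begin{aligned}
\|(\varphi-\Phi-\psi)(t)\|_\infty\le e^{C(t-t')}\Big[&\|(\varphi-\Phi-\psi)(t')\|_\infty\\
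&+\int_{t'}^t\big(\|\psi_t+u\cdot\nabla(\Phi+\psi)\|_\infty+C\|\psi\|_{C^2}\big)\Big].
\end{aligned}\tag{6.2}
$$

Indeed, call the right side $\kappa(t)$. Since

$$|\Delta\beta(\Phi+\psi\pm\kappa)-\Delta\beta(\Phi)|\le C(\|\psi\|_{C^2}+\kappa),$$

the functions $\Phi+\psi\pm\kappa$ are a supersolution and a subsolution with bounded gradients. Comparison with $\varphi$ follows by testing with the positive part of the difference and applying Gronwall's inequality.

**Stokes estimate.** Let $\|R\|_{\mathcal X}=\|\nabla R\|_{L^2L^{20}}+\|R\|_{L^{20}L^\infty}$. The Stokes problem $R_t-\Delta R+\nabla\pi=\operatorname{div}S+f$ with zero data satisfies

$$\|R\|_{\mathcal X}\le C\big(\|S\|_{L^2L^{20}}+\|f\|_{L^1C^{1/2}}\big).\tag{6.3}$$

For $S$, use (F1), the bound $\|e^{-tA}\mathbb P\operatorname{div}S\|_\infty\le Ct^{-11/20}\|S\|_{20}$, and the Hardy–Littlewood–Sobolev inequality. For $f$, (F2) with $p=20$ gives $\mathbb Pf\in D(A^{\delta})$ with $\delta=1/50$. The two spatial norms of $e^{-tA}\mathbb Pf$ are then $O(t^{-1/2+\delta})$ and $O(t^{-1/20+\delta})$. These lie in $L^2_t$ and $L^{20}_t$ respectively.

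### 6.2. The construction

**Profiles.** Write $\nabla^\perp=(-\partial_2,\partial_1)$ and $E_0=e_1\otimes e_2+e_2\otimes e_1$. Let $\chi\in C_c^\infty(B_\epsilon)$ be radial, with $\int\chi=\pi/2$. On $\mathbb R^2$ put

$$q=(\partial_1^2-\partial_2^2)\Delta^{-1}\chi,\qquad Q_0=\nabla^\perp q .$$

Then $\operatorname{div}(\chi E_0)-Q_0$ is a gradient. Outside $B_\epsilon$ we have $q(y)=(y_2^2-y_1^2)/(2|y|^4)$. So we can fix $\epsilon<1/4$ such that

$$|Q_0\cdot e_1\mp1|\le\tfrac1{10}\quad\text{on }B_{2\epsilon}(\pm e_2).\tag{6.4}$$

Let $G$ be smooth, $2$-periodic and supported in $(-\frac14,\frac14)+2\mathbb Z$. Normalize it so that $N=G''$ has mean square $1$. Let $G_1$ be periodic with $G_1''=N^2-1$.

**Times.** Let $t_0=T$, $\tau_k=\mathfrak t(t_{k-1})$ and $t_k=t_{k-1}-\tau_k$. Here $\mathfrak t>0$ is nondecreasing and $\epsilon/10$-Lipschitz, with $\mathfrak t(t)\le t/2$. Then

$$t_k\downarrow0,\qquad1-\epsilon/10\le\tau_{k+1}/\tau_k\le1 .$$

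At step $k$, the notation $A\lesssim B$ means $A\le C(t_k)B$. Here $C(\cdot)$ is a nonincreasing function that depends only on $\Phi$, $r$ and the fixed profiles and cutoffs. Only finitely many such functions occur. We can choose $\mathfrak t$ below any given positive nondecreasing function. Hence we may assume that $C(t_k)\tau_k^{1/100}$ is as small as we like, uniformly in $k$. In particular, the exponential in (6.2) is at most $2$ on $[t_k,t_{k-1}]$.

**Amplitudes.** Let $d_k=d_{k-1}^{3/2}$, where $d_0$ is small and is chosen last. At step $k$ we use the abbreviations

$$\sigma=d_{k-1},\quad d=d_k=\sigma^{1.5},\quad\varepsilon=d^{0.4}=\sigma^{0.6},\quad\ell=\sigma^{0.55},\quad\tau=\tau_k,\quad\alpha=\tau^{1/3}.$$

We write $O^*(\sigma^a)$ for a quantity bounded by $\tau^{-n}\sigma^a$, with $n$ an absolute constant. Since $\tau_k\ge2^{-k}\tau_1$, taking $d_0$ small makes every such quantity at most $\sigma^{a-0.001}$, for all $k$.

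Set

$$x_k=\big(r(t_k),(-1)^k\alpha/2\big),\quad y=\frac{x-x_k}\alpha,\quad\mathcal D_k=B_{\epsilon\alpha}(x_k),\quad I_k=[t_k,t_k+\ell].$$

In the variable $y$, the next disc $\mathcal D_{k-1}$ lies in $B_{2\epsilon}((-1)^{k-1}e_2)$.

**Viscosity.** Let $\varrho$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Define

$$\nu(s)=1+\sum_{k\ge1}d_k^{0.4}\,\varrho\big(s-\Phi(x_k,t_k)\big)\,N(s/d_k).$$

The sum is locally finite because $\Phi(x_k,t_k)\to\infty$. So $\nu$ is smooth, and $\|\nu-1\|_\infty\to0$ as $d_0\to0$. Let $\nu_{<k}$ be the same expression with only the terms of index less than $k$. Then

$$|\nu_{<k}'|\le C\sigma^{-0.6},\qquad|\nu_{<k}''|\le C\sigma^{-1.6}.$$

**Velocity fields.** Let $\Theta_k(t)$ increase smoothly from $0$ at $t_k+\ell/2$ to $1$ at $t_k+\ell$, and be constant elsewhere, with $|\Theta_k^{(i)}|\le C\ell^{-i}$. Fix $\vartheta\in C_c^\infty(\Omega)$ equal to $1$ on $B_{1/2}$. With $g=g(t_k)$, define

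$$\lambda_k=\frac{(-1)^{k-1}\sigma}{\tau g},\qquad c=-\frac{\lambda_k\alpha}{g^2}\Theta_k'(t)\chi(y),\qquad Q_k=\nabla^\perp\big(\vartheta\,\alpha\,q(y)\big),$$

$$U_k=\frac{d^2}\varepsilon\nabla^\perp\big(c\,G(\Phi/d)\big),\qquad Z_k=d^2\nabla^\perp\Big(\frac{c\,G_1(\Phi/d)}{\nu_{<k}(\Phi)}\Big).$$

The function $c$ is supported in $\mathcal D_k\times I_k$. It and its spatial derivatives are $O^*(\sigma^{0.45})$. Consequently

$$U_k=O^*(\sigma^{1.35}),\qquad\nabla U_k,\ \partial_tU_k=O^*(\sigma^{-0.15}),\qquad Z_k=O^*(\sigma^{1.95}).\tag{6.5}$$

Also, $\partial_tZ_k$ is the divergence of a matrix of size $O^*(\sigma^{1.95})$.

**Two solutions starting at time $t_K$.** Fix $K\ge2$ and let $u^1=\sum_{k=2}^KU_k$. Let $\varphi^1$ solve the first equation of (6.1) with this velocity and $\varphi^1(t_K)=\Phi(t_K)$. Define $h^K$ by the second equation of (6.1). By (6.5),

$$\|h^K\|_{L^2(I_k;V')}=O^*(\sigma^{0.125}).$$

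So $h^K$ is small in $L^2V'$, uniformly in $K$.

Let $(u^2,\varphi^2)$ be the weak solution with force $h^K$ and data $(0,\Phi(t_K)+d_K)$ at time $t_K$. It exists by [CFG]. By Lemma 1 and Proposition 2, $\varphi^2$ is bounded, and continuous for $t>t_K$.

### 6.3. Amplification

**Lemma 7.** *For $k=K,\dots,1$ there is a smooth function $\psi_k(x)$ with $\partial_n\psi_k=0$,*

$$\|\psi_k\|_{C^2}\le d_k/\tau_k,\qquad|\psi_k-d_k|\le d_k/5\ \text{ on }\mathcal D_k,$$

*such that at time $t_k$,*

$$\|\varphi^1-\Phi\|_\infty\le d_k^{1.8},\qquad\|\varphi^2-\Phi-\psi_k\|_\infty\le d_k/10 .$$

*Proof.* Take $\psi_K=d_K$. We pass from $k$ to $k-1$. The induction hypothesis also includes the residual bound (6.10) below for all earlier steps $j>k$.

By (6.2) with $\psi=0$ and (6.5),

$$\|\varphi^1-\Phi\|_\infty=O^*(\sigma^{1.9})\quad\text{on }[t_k,t_{k-1}].\tag{6.6}$$

This proves the assertion about $\varphi^1$. For $\varphi^2$ we use the bootstrap hypothesis

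$$\|\varphi^2-\Phi-\psi_k\|_\infty\le0.3\,d\quad\text{on }(t_k+\ell/2,\ t_k+\ell).\tag{6.7}$$

**Step 1: the mean stress.** On the support of $U_k$ we have $\Phi/d\in(-\frac14,\frac14)+2\mathbb Z$. By (6.7), we also have $\varphi^2-\Phi\in[d/2,3d/2]$ there. Hence $N(\varphi^2/d)=0$. By (6.6), $N(\varphi^1/d)=N(\Phi/d)+O^*(\sigma^{0.4})$. The $k$-th cutoff $\varrho$ equals $1$ at both concentrations.

The terms of $\nu$ with index less than $k$ contribute $O^*(\sigma^{-0.6}d)=O^*(\sigma^{0.9})$ to $\nu(\varphi^2)-\nu(\varphi^1)$. Those with index greater than $k$ contribute $O(d_{k+1}^{0.4})=O(\sigma^{0.9})$. Therefore

$$\nu(\varphi^2)-\nu(\varphi^1)=-\varepsilon N(\Phi/d)+O^*(\sigma^{0.9})\quad\text{on }\operatorname{supp}U_k .$$

Similarly, $\nu(\varphi^2)=\nu_{<k}(\Phi)+O^*(\sigma^{0.6})$ on $\operatorname{supp}Z_k$.

Let $E=\nabla^\perp\Phi\otimes\nabla\Phi+\nabla\Phi\otimes\nabla^\perp\Phi$. The leading terms of $DU_k$ and $DZ_k$ arise when both derivatives fall on $G$ or $G_1$. Thus

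$$2(\nu(\varphi^2)-\nu(\varphi^1))DU_k=-cN^2E+O^*(\sigma^{0.75}),$$

$$2\nu(\varphi^2)DZ_k=c(N^2-1)E+O^*(\sigma^{1.05}),$$

where $N=N(\Phi/d)$. The oscillations cancel in the sum:

$$2(\nu(\varphi^2)-\nu(\varphi^1))DU_k+2\nu(\varphi^2)DZ_k=-cE+O^*(\sigma^{0.75}).\tag{6.8}$$

On $\mathcal D_k\times I_k$ we have $|E-g^2E_0|\lesssim\alpha$, and the derivatives of $E$ are $\lesssim1$. Also $\|Q_k-Q_0(y)\|_{C^1(\Omega)}\lesssim\alpha^3$. Hence, modulo a gradient,

$$-\operatorname{div}(cE)=\lambda_k\Theta_k'(Q_k+e),\qquad\|e\|_{C^0}\lesssim\alpha,\quad\|e\|_{C^1}\lesssim1 .\tag{6.9}$$

By interpolation, $\|e\|_{C^{1/2}}\lesssim\alpha^{1/2}=\tau^{1/6}$.

**Step 2: the velocity difference.** Put

$$W=\sum_{j=2}^K(\lambda_j\Theta_jQ_j+Z_j),\qquad R=u^2-u^1-W .$$

Then $R(t_K)=0$. Subtracting the two momentum equations and using (6.8) and (6.9) gives

$$R_t-\Delta R+\nabla\pi=\operatorname{div}\big(2(\nu(\varphi^2)-1)DR-u^2\otimes u^2+u^1\otimes u^1+S\big)+f .$$

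On $(t_k,t_{k-1})$ the residuals are

$$S=2\nu(\varphi^2)\sum_{j\ge k}\lambda_j\Theta_jDQ_j+\mathbf 1_{I_k}O^*(\sigma^{0.75}),\qquad f=\lambda_k\Theta_k'e .$$

We estimate $S$ in $L^2L^\infty$. The term $j=k$ is $\lesssim|\lambda_k|\tau^{1/2}/\alpha=|\lambda_k|\tau^{1/6}$. The terms $j>k$ total at most $\sigma^{1.4}$. The last term is $O^*(\sigma^{0.75}\ell^{1/2})=O^*(\sigma^{1.025})$. Therefore

$$\|S\|_{L^2(t_k,t_{k-1};L^\infty)}+\|f\|_{L^1(t_k,t_{k-1};C^{1/2})}\lesssim|\lambda_k|\tau^{1/6}.\tag{6.10}$$

The corresponding norms over all earlier steps total at most $\sigma^{1.4}$.

On $(t_K,t_{k-1})$ we have $|u^1|+|W|=O^*(\sigma)$. Moreover, $\|\nu-1\|_\infty$ is small, and $\|R\otimes R'\|_{L^2L^{20}}\le C\|R\|_{\mathcal X}\|R'\|_{\mathcal X}$. Regard $\nu(\varphi^2)$ as given, and substitute $u^2=u^1+W+R$. By (6.3) and the contraction principle, the equation for $R$ has a small solution in $\mathcal X$. It is the actual $R$, by uniqueness for the two-dimensional Navier–Stokes equations with prescribed viscosity. Thus

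$$\|R\|_{\mathcal X(t_K,t_{k-1})}\lesssim|\lambda_k|\tau^{1/6}.\tag{6.11}$$

**Step 3: closing the bootstrap.** Let $t^*\in[t_k+\ell/2,\,t_k+\ell]$ be maximal such that the inequality in (6.7) holds on $(t_k+\ell/2,t^*)$. Steps 1 and 2 are valid up to $t^*$, because $U_k=Z_k=0$ before $t_k+\ell/2$. By Hölder's inequality in time,

$$\int_{t_k}^{t^*}\|u^2\|_\infty=O^*(\sigma\ell^{0.95})=O^*(\sigma^{1.52}).$$

Apply (6.2) with $\psi=\psi_k$. On $[t_k,t^*]$ we get

$$\|\varphi^2-\Phi-\psi_k\|_\infty\le d/5+O^*(\sigma^{1.52})+O^*(d\ell)\le d/4 .$$

By continuity, $t^*=t_k+\ell$. So (6.7), (6.10) and (6.11) all hold.

**Step 4: the new concentration difference.** On $[t_k,t_{k-1}]$ take

$$\psi(x,t)=-(t-t_k)\,\lambda_kQ_k\cdot\nabla\Phi(x,t_k).$$

Then $\|\psi\|_{C^2}\lesssim\sigma\alpha^{-2}$, and

$$\psi_t+u^2\cdot\nabla(\Phi+\psi)=(u^2-\lambda_kQ_k)\cdot\nabla(\Phi+\psi)+\lambda_kQ_k\cdot\nabla\big(\Phi-\Phi(t_k)+\psi\big).$$

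By (6.5) and (6.11),

$$\int_{t_k}^{t_{k-1}}\|u^2-\lambda_kQ_k\|_\infty\lesssim|\lambda_k|\tau^{1/6+0.95}+O^*(\sigma^{1.35})\lesssim\sigma\tau^{0.1}.$$

The remaining integrals in (6.2) are $\lesssim\sigma\tau^{1/3}$, and the initial error is $O^*(d)$. Hence, with $\psi_{k-1}=\psi(\cdot,t_{k-1})$,

$$\|(\varphi^2-\Phi)(t_{k-1})-\psi_{k-1}\|_\infty\lesssim\sigma\tau^{0.1}.$$

By the choice of $\mathfrak t$, this is at most $\sigma/10$, and $\|\psi_{k-1}\|_{C^2}\le\sigma/\tau_{k-1}$.

Finally, on $\mathcal D_{k-1}$ we have $|\nabla\Phi(\cdot,t_k)+ge_1|\lesssim\alpha$. Therefore

$$|\psi_{k-1}-(-1)^{k-1}\sigma\,Q_0(y)\cdot e_1|\lesssim\sigma\alpha\quad\text{on }\mathcal D_{k-1}.$$

By (6.4), $|\psi_{k-1}-\sigma|\le\sigma/5$ there. Since $\sigma=d_{k-1}$, the induction is complete. ∎

### 6.4. Passing to the limit

On $[0,t_K]$ set $u^1=u^2=0$, $h^K=0$, $\varphi^1=\Phi$ and $\varphi^2=\Phi+d_K$. Test (6.1) with $\beta(\varphi^i)$ and $u^i$. This gives bounds, uniform in $K$, for

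* $u^i$ in $L^\infty H\cap L^2V\cap H^1(0,T;V')$;
* $\varphi^i$ in $L^\infty L^4\cap L^2H^1\cap H^1(0,T;(H^1)')$;
* $\beta(\varphi^i)$ in $L^2H^1$.

Along a subsequence, $h^K\rightharpoonup h$ in $L^2V'$. By the Aubin–Lions lemma, we may assume that $u^i$ and $\varphi^i$ converge in $L^2L^2$, almost everywhere, and weakly in $L^2$ at every time.

Since $\nu$ is bounded and continuous, both limits are weak solutions of (6.1). They have the same force $h$ and the same data $(0,\varphi_0)$. They belong to the class of [FG, Definition 2], so they satisfy the energy identity by [FG, Theorem 1].

For every $K$, Lemma 7 gives

$$\varphi^2(\cdot,t_1)-\varphi^1(\cdot,t_1)\ge d_1/2\quad\text{on }\mathcal D_1 .$$

This inequality passes to the limit, so the two solutions are distinct. Theorem B is proved. ∎

## References

* [ABC] D. Albritton, E. Brué, M. Colombo, *Non-uniqueness of Leray solutions of the forced Navier–Stokes equations*, Ann. of Math. 196 (2022).
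* [CCV] L. Caffarelli, C. H. Chan, A. Vasseur, *Regularity theory for parabolic nonlinear integral operators*, J. Amer. Math. Soc. 24 (2011).
* [CFG] P. Colli, S. Frigeri, M. Grasselli, *Global existence of weak solutions to a nonlocal Cahn–Hilliard–Navier–Stokes system*, J. Math. Anal. Appl. 386 (2012).
* [DiB] E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
* [DS] C. De Lellis, L. Székelyhidi, *Dissipative continuous Euler flows*, Invent. Math. 193 (2013).
* [FG] S. Frigeri, M. Grasselli, *Global and trajectory attractors for a nonlocal Cahn–Hilliard–Navier–Stokes system*, J. Dynam. Differential Equations 24 (2012).
* [FG2] S. Frigeri, M. Grasselli, *Nonlocal Cahn–Hilliard–Navier–Stokes systems with singular potentials*, Dyn. Partial Differ. Equ. 9 (2012).
* [FGG] S. Frigeri, C. G. Gal, M. Grasselli, *On nonlocal Cahn–Hilliard–Navier–Stokes systems in two dimensions*, J. Nonlinear Sci. 26 (2016); arXiv:1401.7954.
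* [FGR] S. Frigeri, M. Grasselli, E. Rocca, *A diffuse interface model for two-phase incompressible flows with nonlocal interactions and nonconstant mobility*, Nonlinearity 28 (2015); arXiv:1303.6446.
* [Fr] S. Frigeri, *Global existence of weak solutions for a nonlocal model for two-phase flows of incompressible fluids with unmatched densities*, Math. Models Methods Appl. Sci. 26 (2016).
* [Ga] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
* [GGGP] C. G. Gal, A. Giorgini, M. Grasselli, A. Poiatti, *Global well-posedness and convergence to equilibrium for the Abels–Garcke–Grün model with nonlocal free energy*, J. Math. Pures Appl. 178 (2023); arXiv:2212.03512.
* [Gi] Y. Giga, *Domains of fractional powers of the Stokes operator in $L_r$ spaces*, Arch. Rational Mech. Anal. 89 (1985).
* [GMT] A. Giorgini, A. Miranville, R. Temam, *Uniqueness and regularity for the Navier–Stokes–Cahn–Hilliard system*, SIAM J. Math. Anal. 51 (2019); arXiv:1810.11554.
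* [GS] Y. Giga, H. Sohr, *Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier–Stokes equations in exterior domains*, J. Funct. Anal. 102 (1991).
* [HL] Z. He, X. Liao, *On the two-dimensional Boussinesq equations with temperature-dependent thermal and viscosity diffusions in general Sobolev spaces*, arXiv:2107.04489.
* [Li] N. Liao, *A sufficient condition for the continuity of solutions to a logarithmic diffusion equation*, arXiv:1703.06248.
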